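\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\GP}{\ensuremath{\mathit{GP}}}
\newcommand{\REV}{\ensuremath{\mathit{REV}}}
\newcommand{\opt}{\mathit{opt}}

\title{The Price of Group Strategyproofness\\ in Rationing and Stable Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a single treatment is rationed through reserve categories, one can respect priorities, give patients no reason to misreport, and serve as many of them as possible. These goals conflict as soon as there is a second treatment. We determine how much has to be given up when quotas are large. For arbitrary weak preferences, we present a deterministic polynomial-time rule that is stable and group strategyproof. With strict priorities and $m$ categories, no stable matching serves more than $1+1/e$ times as many patients as this rule, up to an additive term of $m/(2e)$. The best previous factor for a strategyproof rule was $3/2$, and $1+1/e$ is the best factor known in polynomial time even when incentives are ignored. We prove that no deterministic group strategyproof rule attains a smaller factor, however large the quotas are and even if it may violate priorities and use unbounded computation.

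\medskip\noindent
\textbf{Keywords:} Reserve systems, stable matching with ties, group strategyproofness, assignment maximization.
\end{abstract}

\section{Introduction}

A reserve system divides a scarce medical resource among categories, such as health workers and the elderly, and lets each category rank the patients by its own criterion~\cite{PSUY}. Many patients qualify through several categories. It does not matter to them which one serves them, but it matters to the patients who are next in line. Aziz and Brandl~\cite{AB} showed that this freedom can be used well: their Reverse Rejecting (\REV) rule respects all priorities, is strategyproof, and serves the largest possible number of patients.

That result assumes that all units are alike. A health authority, however, may have several treatments or several sites. A patient is then indifferent between categories that supply the same treatment, but ranks the treatments and may refuse some. The two levels interact. If a patient who would accept a substitute is denied the scarce treatment, one more person can be served. But a rule that acts on this information gives her a reason to conceal it. So some loss is unavoidable, and we ask for its size.
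\begin{quote}\itshape
When patients have preferences, how many of them can a fair and incentive-compatible rule serve, compared with the best fair allocation?
\end{quote}

In the language of two-sided matching, this is the problem of finding a large stable matching when the agents' preferences have ties. For strict priorities, Hamada, Miyazaki, and Yanagisawa~\cite{HMY} and Yokoi~\cite{Yokoi} gave strategyproof rules that come within a factor of $3/2$ of the largest stable matching. Hamada et al.\ also showed that no strategyproof rule does better. In contrast, Lam and Plaxton~\cite{LP} achieve $1+1/e\approx1.368$ in one-to-one markets when incentives are ignored. The lower bound of $3/2$, however, comes from an instance in which every quota is~$1$. Rationing problems are at the other extreme, with few categories that each hold many units.

\paragraph{Contribution}
We show that for large quotas, the optimal factor for group strategyproof rules is exactly $1+1/e$. Our first contribution is the \emph{Graded Pricing} (\GP) rule. For all weak preferences and weak priorities, it
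\begin{enumerate}[label=(\roman*)]
\item complies with eligibility requirements, respects priorities, and is non-wasteful,
\item is group strategyproof, even if agents can also hide their eligibility or lower their priorities,
\item is non-bossy,
\item yields a maximum size matching when agents are indifferent between acceptable units, and
\item is polynomial-time computable.
\end{enumerate}
Its main property is a guarantee on size (Theorem~\ref{thm:size}). If priorities are strict, then its outcome $\mu$ and the size $\opt$ of a largest stable matching satisfy
\[
\opt\le\Big(1+\frac1e\Big)|\mu|+\frac{m}{2e}
\qquad\text{and}\qquad
\opt\le\Big(1+\Big(\frac{q}{q+1}\Big)^{q}\Big)|\mu|,
\]
where $m$ is the number of categories and $q$ is the smallest quota. The second factor is $3/2$ for $q=1$, is smaller for every $q\ge2$, and tends to $1+1/e$. Ties in the priorities add a term that depends only on the largest tie in each category.

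Our second contribution is a matching impossibility result (Theorem~\ref{thm:lower}). No group strategyproof rule achieves a factor below $1+1/e$, even with an additive loss that depends arbitrarily on $m$. This holds with only two treatments, a common priority order, and arbitrarily large quotas. It makes no complexity assumption, and it covers rules that violate priorities. The proof shows that group strategyproofness forces a certain Boolean map to have a fixed point.

All rules in this paper are deterministic. We do not determine the optimal factor for a fixed $q\ge2$, which our bounds locate within $1/(2eq)$. For rules that resist only individual manipulation, we show that it lies between $5/4$ and $1+1/e$ when quotas are large.

\section{Related Work}

The reserve model of healthcare rationing is due to Pathak, S\"onmez, \"Unver, and Yenmez~\cite{PSUY}. Aziz and Brandl~\cite{AB} and Banerjee, Eichhorn, and Kempe~\cite{BEK} describe its priority-respecting allocations of maximum size. The latter also study the complexity of selecting among them when agents have utilities for categories. Delacr\'etaz~\cite{Del} lets the categories allocate their units simultaneously, and our rule likewise spreads agents evenly over categories. For markets with indifferences on both sides, Domani\c{c}, Lam, and Plaxton~\cite{DLP} and Kawase and Sato~\cite{KS} give group strategyproof rules that are stable and Pareto efficient. Our objective is instead the number of agents served.

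Finding a largest stable matching is NP-hard even with ties on one side only~\cite{MIIMM}. The algorithm of Lam and Plaxton~\cite{LP} for that case is guided by a linear program, and to our knowledge its factor has not been improved. By the lower bound in~\cite{HMY}, it is not strategyproof. The papers closest to ours are~\cite{HMY}, which treats one-to-one markets and also covers coalitions, and~\cite{Yokoi}, which allows quotas and laminar constraints. For randomized assignment without priorities, the trade-off between size and incentives or fairness is studied in~\cite{KMRZ,BM}.

Our rule uses several known ideas. Letting rejected agents apply again at a higher level goes back to Kir\'aly~\cite{Kir}, and Kavitha~\cite{Kav} uses many levels to reach maximum size. Obtaining strategyproofness by encoding levels in an auxiliary market with strict preferences follows~\cite{HMY,Yokoi}. The constant $(q/(q+1))^q$ appears in the analysis of online $b$-matching by Kalyanasundaram and Pruhs~\cite{KP}, and geometric prices are standard in primal-dual analyses of online allocation~\cite{BJN}. What we add is the use of such prices to break ties in deferred acceptance, together with a charging argument in which the fairness of the benchmark matching identifies who can be charged. Our fixed point lemma builds on the structure of minimal obstructions to unique sink orientations~\cite{SW}, found by Richard~\cite{Ric} and Bosshard and G\"artner~\cite{BG}.

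\section{Model}

We add preferences to the model of~\cite{AB}. There is a set $N$ of $n$ agents and a set $C$ of $m\ge1$ categories. Category $c$ has a quota $q_c\in\{1,\dots,n\}$ and a priority ranking $\succsim_c$, which is a weak order on $N\cup\{\emptyset\}$. Agent $i$ is \emph{eligible} for $c$ if $i\succ_c\emptyset$. We write $\tau_c$ for the size of the largest tie among the agents eligible for $c$, with $\tau_c=1$ if there is no tie. Priorities are \emph{strict} if $\tau_c=1$ for all $c$. A strict baseline ordering $\succ_\pi$ of the agents is fixed in advance.

Agent $i$ has a weak preference order $R_i$ on $C\cup\{\emptyset\}$ with strict part $P_i$. Category $c$ is \emph{acceptable} to $i$ if $c\mathrel{P_i}\emptyset$. It is \emph{available} to $i$ if, in addition, $i$ is eligible for it. An instance $I$ consists of $N$, $C$, the quotas, the priorities, and the preferences. It is \emph{dichotomous} if every agent is indifferent between all her acceptable categories. The instances in~\cite{AB} are dichotomous.

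A matching is a function $\mu\colon N\to C\cup\{\emptyset\}$ with $|\mu^{-1}(c)|\le q_c$ for all $c$. Category $c$ is \emph{full} if equality holds. We write $S(\mu)=\{i\colon\mu(i)\ne\emptyset\}$ for the set of served agents and $|\mu|=|S(\mu)|$.

\begin{definition}[Compliance with eligibility requirements]
A matching $\mu$ \emph{complies with eligibility requirements}, or is \emph{feasible}, if $\mu(i)$ is available to $i$ for every $i\in S(\mu)$.
\end{definition}

\begin{definition}[Respect of priorities]
A matching $\mu$ \emph{respects priorities} if $\mu(i)=c$ and $j\succ_c i$ imply $\mu(j)\mathrel{R_j}c$.
\end{definition}

\begin{definition}[Non-wastefulness]
A matching $\mu$ is \emph{non-wasteful} if $c$ is full whenever $c$ is available to some agent $i$ with $c\mathrel{P_i}\mu(i)$.
\end{definition}

A matching with these three properties is \emph{stable}. This is the usual notion of weak stability. We denote the largest size of a stable matching by $\opt(I)$.

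\begin{example}\label{ex:running}
Categories $c_1$ and $c_2$ each hold $q$ units of a scarce treatment. Category $d$ holds a substitute, has enough units for everyone, and is open to everyone. There are $q$ \emph{flexible} agents who are eligible for both $c_1$ and $c_2$. Each of $c_1$ and $c_2$ also has $q$ \emph{local} agents who are not eligible for the other. Priorities are strict, with the flexible agents on top. All agents are indifferent between $c_1$ and $c_2$ and prefer them to $d$ and to $\emptyset$. Only the local agents of $c_2$ accept $d$.

Placing all flexible agents in $c_1$ leads to a stable matching of size $2q$. Placing them in $c_2$ leads to one of size $3q$, since the displaced agents can take the substitute.
\end{example}

An \emph{allocation rule} $f$ maps each instance to a matching. It has one of the above properties if all its outcomes do. We allow agents to misstate their preferences and also, as in~\cite{AB}, to lower their priorities. Formally, let $K\subseteq N$ and let $I,I'$ have the same agents, categories, and quotas. Then $I'$ is a \emph{misreport of $I$ by $K$} if $R'_j=R_j$ for all $j\notin K$ and, for all $c\in C$, $i\in K$, and $j,h\in(N\setminus K)\cup\{\emptyset\}$,
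\[
j\succsim_c h\iff j\succsim'_c h,\qquad
j\succsim_c i\implies j\succsim'_c i,\qquad
j\succ_c i\implies j\succ'_c i .
\]

\begin{definition}[Group strategyproofness]
A rule $f$ is \emph{group strategyproof} if there is no instance $I$ with a misreport $I'$ by a nonempty set $K$ such that $f(I')(i)\mathrel{P_i}f(I)(i)$ for all $i\in K$. It is \emph{strategyproof} if this holds for $|K|=1$.
\end{definition}

This is the weak form of group strategyproofness, which deferred acceptance satisfies. Our impossibility results use only misreports of preferences.

\begin{definition}[Non-bossiness]
A rule $f$ is \emph{non-bossy} if $S(f(I'))=S(f(I))$ whenever $f(I)(i)=\emptyset$ and $I'$ is a misreport of $I$ by $\{i\}$ with $R'_i=R_i$.
\end{definition}

\section{Issues with Breaking Ties in a Fixed Order}\label{sec:fixed}

The simplest approach breaks the agents' ties by a fixed order of the categories and runs deferred acceptance. This can lose a factor of $2$. If we delete the local agents of $c_2$ from Example~\ref{ex:running} and favor $c_1$, only the $q$ flexible agents are served, although $2q$ agents could be.

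Levels repair this defect. An agent first tries all tied categories with a low-level claim, and she invokes her priority only after all these attempts fail. Hence, she displaces no one by priority while an equally good unit is idle. But levels do not say what to do when all tied categories are in demand. In the full Example~\ref{ex:running}, the flexible agents eventually invoke their priority, the fixed order sends all of them to $c_1$, and a factor of $3/2$ is lost for every $q$.

Sending them wherever the local agents accept the substitute would invite manipulation. Instead, we spread them over the categories without consulting those reports.

\section{The Graded Pricing Rule}

Let $\kappa_q=(q/(q+1))^q$. This sequence decreases from $\kappa_1=1/2$ to $1/e$. We split category $c$ into \emph{units} $(c,1),\dots,(c,q_c)$ and give unit $(c,k)$ the \emph{price}
\[
p_{c,k}=\Big(\frac{q_c}{q_c+1}\Big)^{q_c+1-k}.
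\]
No one pays these prices; they only break ties. The formula gives $p_{c,1}=\kappa_{q_c}$, and we also use it to define $p_{c,q_c+1}=1$. Summing the identity $q_c(p_{c,k+1}-p_{c,k})=p_{c,k}$ yields
\begin{equation}\label{eq:prices}
q_c\,p_{c,t+1}=q_c\kappa_{q_c}+\sum_{k=1}^{t}p_{c,k}\qquad\text{for }t=0,\dots,q_c .
\end{equation}

A \emph{claim} is a triple $(i,u,\ell)$, where $i$ is an agent, $u$ is a unit of a category available to $i$, and $\ell\in\{1,\dots,m+1\}$ is a \emph{level}. Claims of level $m+1$ are \emph{final}. Let $\rhd_c$ be the strict order on agents obtained from $\succsim_c$ by breaking ties according to $\succ_\pi$. Units and agents rank their claims lexicographically.
\begin{itemize}
\item A unit of $c$ prefers a higher level, and then an agent who is higher in $\rhd_c$. It prefers every claim to none.
\item Agent $i$ prefers a better category according to $R_i$, then a lower level, then a lower price, and then an earlier unit in a fixed list of all units. She prefers every claim to none.
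\end{itemize}
We call this the \emph{claims market} of $I$. The \GP{} rule runs deferred acceptance in it.
\begin{quote}\itshape
As long as some agent holds no claim and has a claim that has not been rejected, she submits the best such claim. The unit keeps the better of the new claim and the claim it holds, if any, and rejects the other. At the end, match every agent who holds a claim to the category of its unit.
\end{quote}

\begin{example}[Illustration of the \GP{} rule]
Take Example~\ref{ex:running} with $q=2$. Let agents $1,2$ be flexible, $3,4$ local to $c_1$, and $5,6$ local to $c_2$. Smaller numbers have higher priority, and the units of $c_1$ are listed first. The prices in each of $c_1$ and $c_2$ are $4/9$ and $2/3$. Competition drives the claims on these four units to the final level. Agent~$1$ takes $(c_1,1)$. Agent~$2$ takes $(c_2,1)$, which is cheaper than $(c_1,2)$. Agents $3$ and $5$ take the two remaining units, and agent~$6$ takes the substitute. Five agents are served, whereas the fixed order serves four.
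\end{example}

Consider a set $M$ of claims that contains at most one claim of each agent and each unit. A claim \emph{blocks} $M$ if both its agent and its unit prefer it to what they hold in $M$. The set $M$ is \emph{stable} if no claim blocks it. A claims market is a market with contracts in which everyone has strict preferences and unit demand. The substitutes condition and the law of aggregate demand therefore hold, and the following known facts apply to any such market.
\begin{enumerate}[label=(F\arabic*)]
\item Deferred acceptance returns a stable set, which every agent weakly prefers to every other stable set~\cite{HM}.
\item The same agents hold a claim in every stable set~\cite{HM}.
\item Under deferred acceptance, no nonempty group of agents can all gain strictly by reporting other rankings of their claims, possibly declaring some unacceptable~\cite{HK}.
\end{enumerate}

\begin{theorem}[Properties of the \GP{} rule]\label{thm:props}
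The \GP{} rule
\begin{enumerate}[label=(\roman*)]
\item is stable,
\item is group strategyproof,
\item is non-bossy,
\item yields a matching of maximum size among all feasible matchings on dichotomous instances, and
\item can be computed in polynomial time.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be the set of claims computed for $I$ and let $\mu$ be the resulting matching.

(i) Stability. Claims exist only for available categories, so $\mu$ is feasible. Suppose that $c$ is available to $j$ and $c\mathrel{P_j}\mu(j)$. Then $j$ prefers her final claim on any unit of $c$ to her outcome. Since none of these claims blocks $M$, every unit of $c$ is held by an agent above $j$ in $\rhd_c$. This gives non-wastefulness. It also gives respect of priorities, because $\mu(i)=c$, $j\succ_c i$, and $c\mathrel{P_j}\mu(j)$ would imply that $c$ is available to $j$.

(ii) Group strategyproofness. Suppose that every member of $K$ gains from the misreport $I'$. Let $M'$ be the set computed for $I'$, and let $x_i$ be the claim of $i\in K$ in $M'$. Its category is truly acceptable to $i$ since she gains. She is truly eligible for it since a misreport cannot create eligibility. So $x_i$ is a claim in the market of $I$, and $i$ ranks it above her outcome in $M$.

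Modify the market of $I$ by letting each $i\in K$ declare only $x_i$ acceptable. We show that $M'$ is stable in this market. A blocking claim would belong to an agent $j\notin K$, who has the same claims and the same ranking of them under $I$ and $I'$. By the definition of a misreport, $j\rhd_c h$ implies $j\rhd'_c h$ for every agent $h$. Hence, the claim would also block $M'$ in the market of $I'$, which is impossible. By (F1), deferred acceptance in the modified market gives $x_i$ to every $i\in K$. This contradicts (F3).

(iii) Non-bossiness. If an unmatched agent lowers her priorities, her claims can only disappear or move down in the units' rankings, and nothing else changes. Thus, $M$ remains stable, and (F2) applies.

(iv) Maximum size. Suppose that $I$ is dichotomous and $\mu$ does not have maximum size. Then there is an augmenting path $i_0,c_1,i_1,\dots,i_{t-1},c_t$ with distinct categories, so $t\le m$. Here, $i_0$ is unmatched, $c_s$ is available to $i_{s-1}$, $\mu(i_s)=c_s$ for $1\le s<t$, and $c_t$ is not full. We show by induction on $s$ that every unit of $c_s$ holds a claim of level at least $m+2-s$. For $s=1$, this holds because no final claim of $i_0$ blocks $M$. If it holds for $s<t$, then $i_s$ prefers every claim of level $m+1-s$ on a unit of $c_{s+1}$ to her outcome. None of these claims blocks $M$, so the statement holds for $s+1$. It follows that $c_t$ is full, a contradiction.

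(v) Polynomial time. There are at most $n^2m(m+1)$ claims, and each is submitted at most once. The prices are rational numbers with $O(n\log n)$ bits.
\end{proof}

We now turn to the size guarantee. We prove a stronger statement, which bounds the number of agents whom the rule leaves out although some other fair matching serves them all.

\begin{theorem}[Size guarantee of the \GP{} rule]\label{thm:size}
Let $\mu$ be the outcome of the \GP{} rule and let $F$ be the set of categories that are full in $\mu$. Every feasible matching $\nu$ that respects priorities satisfies
\[
|S(\nu)\setminus S(\mu)|\le\sum_{c\in F}\big(q_c\kappa_{q_c}+\tau_c-1\big).
\]
\end{theorem}

\begin{proof}
Let $M$ be the stable set of claims that gives $\mu$. Define the \emph{charge} of agent $i$ by
\[
y_i=\begin{cases}
1&\text{if }i\in S(\nu)\setminus S(\mu),\\
p_{c,k}&\text{if $i$ holds a final claim on unit $(c,k)$ in $M$ and }\nu(i)\mathrel{R_i}c,\\
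0&\text{otherwise.}
\end{cases}
\]
If $y_i>0$, then $i\in S(\nu)$ and $\nu(i)\mathrel{R_i}\mu(i)$. Let $\delta_c=q_c\kappa_{q_c}+\tau_c-1$ for $c\in F$ and $\delta_c=0$ for $c\notin F$. We claim that for every category $c$,
\begin{equation}\label{eq:local}
\sum_{i\in\nu^{-1}(c)}y_i\le\delta_c+\sum_{h\in\mu^{-1}(c)}y_h .
\end{equation}
This is clear if the left side is $0$. Otherwise, let $i$ be an agent of largest charge in $\nu^{-1}(c)$. Category $c$ is available to $i$. Since $y_i>0$, there are two possibilities:
\begin{enumerate}[label=(\alph*)]
\item $c\mathrel{P_i}\mu(i)$, which includes the case that $i$ is unmatched, or
\item $i$ is indifferent between $c$ and $\mu(i)$ and holds a final claim on a unit of price $y_i$.
\end{enumerate}
In both cases, $i$ prefers her level-$1$ claim on any unit of $c$ to her outcome. As $M$ is stable, no unit of $c$ is idle. So $c\in F$.

Let $t\in\{0,\dots,q_c\}$ be the number of units of $c$ whose price is below $y_i$. Prices increase with the index and $y_i\le1=p_{c,q_c+1}$, so $y_i\le p_{c,t+1}$. By the choice of $i$ and~\eqref{eq:prices},
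\begin{equation}\label{eq:upper}
\sum_{j\in\nu^{-1}(c)}y_j\le q_c\,p_{c,t+1}=q_c\kappa_{q_c}+\sum_{k=1}^tp_{c,k}.
\end{equation}

Let $k\le t$. In both cases (a) and (b), $i$ prefers her final claim on $(c,k)$ to her outcome. Since this claim does not block $M$, the unit holds a final claim of an agent $h_k\rhd_c i$. The agents $h_1,\dots,h_t$ are distinct and differ from $i$, so at most $\tau_c-1$ of them are tied with $i$ in $\succsim_c$. Each of the others satisfies $h_k\succ_c i$. Because $\nu(i)=c$ and $\nu$ respects priorities, such an agent has $\nu(h_k)\mathrel{R_{h_k}}c$, and hence $y_{h_k}=p_{c,k}$. All prices are at most $1$. Therefore,
\[
\sum_{k=1}^tp_{c,k}\le\tau_c-1+\sum_{h\in\mu^{-1}(c)}y_h ,
\]
which together with~\eqref{eq:upper} proves~\eqref{eq:local}.

Now sum~\eqref{eq:local} over all categories. Every agent with a positive charge is in $S(\nu)$, so
\[
|S(\nu)\setminus S(\mu)|+\sum_{h\in S(\mu)}y_h=\sum_{i\in N}y_i\le\sum_{c\in F}\delta_c+\sum_{h\in S(\mu)}y_h .
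\]
Cancelling the common sum completes the proof.
\end{proof}

\begin{corollary}\label{cor:size}
If priorities are strict, the outcome $\mu$ of the \GP{} rule satisfies
\[
\opt(I)\le(1+1/e)\,|\mu|+m/(2e).
\]
If, moreover, all quotas are at least $q$, then $\opt(I)\le(1+\kappa_q)|\mu|$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:size} to a largest stable matching $\nu$. We have $|\nu|\le|\mu|+|S(\nu)\setminus S(\mu)|$ and $\sum_{c\in F}q_c\le|\mu|$. The second bound follows since $\kappa_q$ is decreasing. For the first, convexity of $1/x$ gives $\ln(1+1/q)\ge1/(q+1/2)$. Hence, $e\le(1+1/q)^{q+1/2}\le\kappa_q^{-1}(1+1/(2q))$, that is,
\begin{equation}\label{eq:kappa}
q\kappa_q\le q/e+1/(2e).
\end{equation}
It remains to sum~\eqref{eq:kappa} over the quotas of the categories in $F$.
\end{proof}

\begin{remark}[Relation to school choice]
Read agents as students and categories as schools. If priorities are strict and every school has at least $100$ seats, the \GP{} rule is stable, is group strategyproof for students with arbitrary indifferences, and is within a factor of $1.37$ of the largest stable matching.
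\end{remark}

\begin{remark}[A single treatment]\label{rem:single}
Theorem~\ref{thm:size} is also informative in the model of~\cite{AB}. There, the possible outcomes of the \REV{} rule are the priority-respecting feasible matchings of maximum size. Two of them can disagree on half of the agents they serve, as in Example~\ref{ex:running} without $d$. For strict priorities, Theorems~\ref{thm:props} and~\ref{thm:size} and~\eqref{eq:kappa} show that the \GP{} outcome $\mu$ is one of these matchings and shares at least $(1-1/e)|\mu|-m/(2e)$ served agents with \emph{each} of them. By Lemma~\ref{lem:far} below, no way of selecting a matching improves the constant $1-1/e$.
\end{remark}

Table~\ref{tab:rules} compares the \GP{} rule with earlier approaches.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
&\GP&Levels~\cite{HMY,Yokoi}&Linear program~\cite{LP}&Fixed order\\
\midrule
stability&\checkmark&\checkmark&\checkmark&\checkmark\\
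strategyproofness&\checkmark&\checkmark&--&\checkmark\\
polynomial time&\checkmark&\checkmark&\checkmark&\checkmark\\
factor&$1+\kappa_q\to1+1/e$&$3/2$&$1+1/e$&$2$\\
\bottomrule
\end{tabular}
\caption{Guarantees for weak preferences and strict priorities, where $q$ is the smallest quota. The result of~\cite{LP} is stated for one-to-one markets. The last column is deferred acceptance with fixed tie-breaking (Section~\ref{sec:fixed}).}
\label{tab:rules}
\end{table}

\section{Optimality of the Graded Pricing Rule}

The \GP{} rule never consults what an agent reports about options worse than her assignment. A group strategyproof rule is free to use such reports when deciding about \emph{other} agents. We show that this freedom does not improve the factor.

\begin{theorem}[Limit of group strategyproof rules]\label{thm:lower}
Let $f$ be a feasible and group strategyproof rule, and let $k\ge2$ and $q\ge1$ be integers. Put $Q=qk^k$. There is an instance $I$ with $k^k+1$ categories, strict priorities, and all quotas at least $q$ such that
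\[
|f(I)|\le Q\qquad\text{and}\qquad\opt(I)\ge|f(I)|+(1-1/k)^k\,Q .
\]
\end{theorem}

The instance has a scarce treatment and a substitute. We first show that at some profile, the agents who accept the substitute are exactly those who get the scarce treatment, so that the substitute goes unused. We then build a reserve system in which any set of recipients of the scarce treatment is far from some fair allocation.

\subsection{A Fixed Point Property}

For $b\in\{0,1\}^n$, let $\bar b$ denote its complement, and let $\oplus$ denote coordinatewise addition modulo~$2$. Call a map $g\colon\{0,1\}^n\to\{0,1\}^n$ \emph{manipulable} if there are $b\ne b'$ such that $g_i(b)=0$ and $g_i(b')=1$ for every $i$ with $b_i\ne b'_i$.

\begin{lemma}\label{lem:fixed}
Every map $g\colon\{0,1\}^n\to\{0,1\}^n$ that is not manipulable has a fixed point.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $s(b)=b\oplus g(b)$ is a bijection. The preimage of the zero vector is then a fixed point. The case $n=0$ is trivial, so let $n\ge1$. Fixing the input coordinates outside a set $D$ and keeping only the output coordinates in $D$ gives a map that is again not manipulable. The induction hypothesis therefore says:
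\begin{itemize}
\item[$(*)$] for every proper subset $D$ of the coordinates and all fixed values outside $D$, the map $b_D\mapsto s_D(b)$ is a bijection.
\end{itemize}
Suppose that $s$ is not injective. We first derive the self-duality known from~\cite{Ric,BG}. Let $w(z)=|s^{-1}(z)|$. If $z$ and $z'$ differ only in coordinate $i$, then $w(z)+w(z')=2$. Indeed, by $(*)$ exactly one $b$ with $b_i=0$ and exactly one with $b_i=1$ are mapped into $\{z,z'\}$. Some $z$ has $w(z)\ge2$ and the cube is connected, so $w$ takes only the values $0$ and $2$. Thus, every $b$ shares its image with one other point. By $(*)$, that point has no coordinate in common with $b$. Hence, $s(\bar b)=s(b)$, which means that
\begin{equation}\label{eq:dual}
g(\bar b)=\overline{g(b)}\qquad\text{for all }b.
\end{equation}

Next, we show that $g$ is injective. Suppose that $g(b)=g(b')$ with $b\ne b'$. By~\eqref{eq:dual}, $b'\ne\bar b$. So $D=\{i\colon b_i=b'_i\}$ is a nonempty proper subset of the coordinates. The point $b''=\overline{b'}$ differs from $b$ exactly on $D$, and $g(b'')=\overline{g(b)}$ by~\eqref{eq:dual}. It follows that $s_D(b'')=s_D(b)$, which contradicts $(*)$.

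Thus, $g$ is a bijection, and some $b$ has $g(b)=(0,\dots,0)$. By~\eqref{eq:dual}, $g(\bar b)=(1,\dots,1)$. So $g$ is manipulable, a contradiction.
\end{proof}

\subsection{A Reserve System on a Grid}

Let $X=\{1,\dots,k\}^k$. Each $x\in X$ is a category with quota $q$, so there are $Q$ units in total. A \emph{line in direction $j$} is a set of $k$ points of $X$ that agree in all coordinates except the $j$th. The agents come in $k+1$ tiers.
\begin{itemize}
\item For each $j\in\{1,\dots,k\}$ and each line in direction $j$, there are $q$ agents of tier $j$. They are eligible exactly for the categories on that line.
\item For each $x\in X$, there are $q$ agents of tier $k+1$. They are eligible only for $x$.
\end{itemize}
Each of the first $k$ tiers has $Q/k$ agents. Fix a strict order of all agents in which earlier tiers come first. Every category ranks its eligible agents by this order.

\begin{lemma}\label{lem:far}
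For every set $H$ of at most $Q$ agents, there is an assignment of a set $A$ of agents to categories in $X$ for which they are eligible such that
\begin{enumerate}[label=(\roman*)]
\item every category is full,
\item if $i\notin A$ is eligible for $x$, then all agents assigned to $x$ have higher priority than $i$, and
\item $|A\setminus H|\ge(1-1/k)^k\,Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a,x\in X$, let $t_a(x)$ be the smallest $j$ with $x_j=a_j$, and let $t_a(x)=k+1$ if there is none. Assign to $x$ the $q$ agents of tier $t_a(x)$ who are eligible for $x$. No agent is assigned twice, because a line in direction $j$ contains only one point with $x_j=a_j$. Let $A_a$ be the set of assigned agents. Then (i) holds and $|A_a|=Q$.

Consider an agent of tier $j\in\{1,\dots,k+1\}$. The categories for which she is eligible share their first $j-1$ coordinates. If each of these differs from the corresponding coordinate of $a$, then one of her categories has $t_a(x)=j$, and she is assigned. Otherwise, all her categories have $t_a(x)<j$ and are filled from earlier tiers. This proves (ii).

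Now choose $a$ uniformly at random and write $r=1-1/k$. By the previous paragraph, an agent of tier $j$ belongs to $A_a$ with probability $r^{j-1}$. The $Q$ largest of these probabilities are those of the agents in the first $k$ tiers. Therefore,
\[
\mathbb E\,|A_a\cap H|\le\frac Qk\sum_{j=1}^kr^{j-1}=(1-r^k)\,Q .
\]
So some $a$ satisfies $|A_a\setminus H|\ge r^kQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Add to the grid a category $d$ with quota $n$, for which everyone is eligible and which uses the same priority order. For $b\in\{0,1\}^N$, define an instance $I^b$ as follows. Every agent is indifferent between the categories in $X$ and prefers them to $d$ and to $\emptyset$. Agent $i$ prefers $d$ to $\emptyset$ if $b_i=1$ and prefers $\emptyset$ to $d$ if $b_i=0$.

Let $g_i(b)=1$ if $f(I^b)(i)\in X$ and $g_i(b)=0$ otherwise. If $b,b'$ witnessed that $g$ is manipulable, then at $I^b$ all agents with $b_i\ne b'_i$ would gain strictly by jointly reporting as in $I^{b'}$. So $g$ is not manipulable, and by Lemma~\ref{lem:fixed} it has a fixed point $b$.

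Let $I=I^b$ and $H=\{i\colon b_i=1\}$. The rule matches exactly the agents in $H$ to categories in $X$. The other agents do not accept $d$, so they are unmatched. Hence, $|f(I)|=|H|\le Q$.

Take the set $A$ and its assignment from Lemma~\ref{lem:far}, and match the agents in $H\setminus A$ to $d$. The resulting matching $\nu$ is feasible. It is also stable. Agents in $A$ have a most preferred category. Every category in $X$ for which an agent outside $A$ is eligible is filled by agents of higher priority. Finally, no agent prefers $d$ to her assignment, since everyone who accepts $d$ is served. Thus,
\[
\opt(I)\ge|\nu|=|H|+|A\setminus H|\ge|f(I)|+(1-1/k)^kQ.\qedhere
\]
\end{proof}

\subsection{The Optimal Factor}

Let $\rho_q$ be the infimum of all $\alpha$ for which some stable and group strategyproof rule $f$ satisfies $\opt(I)\le\alpha|f(I)|$ on all instances with strict priorities and quotas at least $q$.

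\begin{corollary}[Price of group strategyproofness]
For every $q\ge1$,
\[
1+\frac1e\le\rho_q\le1+\kappa_q\le1+\frac1e+\frac1{2eq}.
\]
Moreover, if $1\le\alpha<1+1/e$ and $\beta$ is any function, then no feasible and group strategyproof rule $f$ satisfies $\opt(I)\le\alpha|f(I)|+\beta(m)$ on all instances with strict priorities.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:props}, Corollary~\ref{cor:size}, and~\eqref{eq:kappa}. Given $1\le\alpha<1+1/e$, choose $k$ with $\varepsilon=(1-1/k)^k-(\alpha-1)>0$. The instance from Theorem~\ref{thm:lower} has $\opt(I)-\alpha|f(I)|\ge\varepsilon qk^k$. This is positive for every $q$, and it is unbounded in $q$ while $m=k^k+1$ stays fixed.
\end{proof}

Lemma~\ref{lem:fixed} uses deviations by groups. If we exclude only individual manipulation, we obtain a weaker bound, which still shows that large quotas do not remove the loss.

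\begin{proposition}
For every stable and strategyproof rule $f$ and every $q\ge1$, there is an instance $I$ with three categories, strict priorities, and quotas at least $q$ such that $|f(I)|=2q$ and $\opt(I)\ge5q/2$.
\end{proposition}

\begin{proof}
Take Example~\ref{ex:running} and vary which local agents accept $d$. In every stable matching, $c_1$ and $c_2$ are full and contain all flexible agents. So for some $t\in\{0,\dots,q\}$, the other recipients of the scarce treatment are the top $t$ local agents of $c_1$ and the top $q-t$ local agents of $c_2$. Let $I_x$ be the instance in which exactly the top $x$ local agents of $c_1$ and the top $q-x$ local agents of $c_2$ accept $d$. Let $t_x$ be the value of $t$ in $f(I_x)$.

Suppose that $t_x>x$, and pass from $I_x$ to $I_{x+1}$ in two steps. First, local agent number $x+1$ of $c_1$ starts to accept $d$. By strategyproofness, she keeps the scarce treatment. So local agent number $q-x$ of $c_2$ does not get it. Second, this agent stops accepting $d$. By strategyproofness, she still does not get the scarce treatment. Hence, $t_{x+1}\ge x+1$.

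Since $t_0\ge0$ and $t_q\le q$, it follows that $t_x=x$ for some $x$. Then no one receives $d$, and $|f(I_x)|=2q$. Placing all flexible agents in $c_1$ or all in $c_2$ gives stable matchings of sizes $2q+x$ and $3q-x$. One of these is at least $5q/2$.
\end{proof}

\begin{remark}[Ties in priorities]
The dependence on $\tau_c$ in Theorem~\ref{thm:size} cannot be dropped for any feasible and group strategyproof rule. Replace the grid by one category with quota $q$ and $2q$ tied agents. At the fixed point given by Lemma~\ref{lem:fixed}, the rule serves a set $H$ of at most $q$ agents, all of whom accept $d$. Matching $H$ to $d$ and giving the scarce treatment to $q$ other agents is stable and serves $|H|+q\ge2|H|$ agents.
\end{remark}

\end{document}
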